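# A short proof of the structure theorem for invariant convex subcones of the Tits cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Mokler has described the faces and the face lattice of every invariant convex subcone of the Tits cone of a linear Coxeter system. We give a short proof in the same generality, based on choosing one generic point in each face. The faces of the Tits cone and of the imaginary cone follow as applications, without reduction to free root bases.

## Introduction

The linear Coxeter systems of E. B. Vinberg [V] can be given by root bases. A root base consists of a finite dimensional real linear space $\mathbf h$ and finite families $h_i\in\mathbf h$, $\alpha_i\in\mathbf h^*$, $i\in I$, subject to two conditions:

- The numbers $a_{ij}:=\alpha_j(h_i)$ form a generalized Cartan matrix. That is, $a_{ii}=2$, and for $i\ne j$ the entries $a_{ij},a_{ji}$ are both negative or both zero, with product at least $4$ or equal to $4\cos^2(\pi/m)$ for an integer $m\geq 2$.
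- Some $\rho\in\mathbf h^*$ is positive on all $h_i$.

No linear independence is required. The reflections $\sigma_i\lambda=\lambda-\lambda(h_i)\alpha_i$ are Coxeter generators of a group $\mathcal W$. Call $J\subseteq I$ *spherical* if the standard parabolic subgroup $\mathcal W_J$ is finite. The fundamental chamber and the Tits cone are
$$\overline C:=\{\lambda\in\mathbf h^*\mid \lambda(h_i)\ge0\text{ for all }i\in I\},\qquad X:=\mathcal W\,\overline C .$$

Let $Y\subseteq X$ be any $\mathcal W$-invariant convex cone with $0\in Y$. It need not be closed. Let $\Upsilon$ be the set of faces $R$ of $Y$ whose relative interior $\operatorname{ri}(R)$ meets $\overline C$, and put
$$\upsilon_*(R):=\{i\mid h_i\text{ vanishes on }R\},\qquad \upsilon^*(R):=\{i\mid\alpha_i\in R-R\}.$$
The main result of [M], stated there in Sections 4.1–4.3, is the following structure theorem. The set $\Upsilon$ is a complete sublattice of the face lattice, and it meets every $\mathcal W$-orbit of faces exactly once. A face $R\in\Upsilon$ has pointwise stabilizer $\mathcal W_{\upsilon_*(R)}$ and setwise stabilizer $\mathcal W_{\upsilon_*(R)\cup\upsilon^*(R)}$, and
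$$R=\mathcal W_{\upsilon^*(R)}(R\cap\overline C),\qquad 
\operatorname{ri}(R)=\mathcal W_{\upsilon^*(R)}\bigsqcup_{J\subseteq\upsilon^*(R)\text{ spherical}}\operatorname{mid}_J\big(\operatorname{ri}(R\cap\overline C)\big),$$
where $\operatorname{mid}_J$ denotes averaging over $\mathcal W_J$. For $S\in\Upsilon$ and $w\in\mathcal W$,
$$wS\subseteq R\iff S\subseteq R\ \text{ and }\ w\in\mathcal W_{\upsilon^*(R)}\mathcal W_{\upsilon_*(S)}.$$

We prove this in Section 2, together with the results of [M] on conjugacy of chains, on meets and joins, and on intervals as face lattices. In Section 3 we deduce the face lattices of the Tits cone and the imaginary cone. The further applications in [M], such as Renner monoids and chain lengths, are not repeated.

For finite Weyl groups, $\Upsilon$, $\upsilon_*$, $\upsilon^*$ come from the work of M. S. Putcha and L. E. Renner on reductive monoids, see [R]. Faces of cones and convex sets generated by orbits are studied in [Ma], [LLM], [DK]. The faces of the Tits cone go back to E. Looijenga [Loo], P. Slodowy [Sl], and Mokler in the Kac–Moody case. M. Dyer [D] treated both cones for symmetric root bases. The only earlier proof of the general theorem known to us is that of [M].

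The simplifications are as follows.

- A generic point $p$ of $R$ has the pointwise stabilizer of $R$ as its isotropy group. Once $p$ has been moved into $\overline C$, both stabilizers, the linear hull, and the inclusion criterion can be read off from it.
- In [M] the formula for $\operatorname{ri}(R)$ rests on faces of the Tits cone constructed beforehand. These require a lemma of Looijenga and a theory of facial sets, developed there by morphisms of realizations and sign vectors. We only look at the signs of $x-\varepsilon p$ for $x\in\operatorname{ri}(R)$. The faces of the Tits cone then become a consequence.
- Section 2 does not use the classification of generalized Cartan matrices, nor that the chamber has interior points. It therefore applies directly to the action on $\mathbf h$. This removes the passage through free root bases in the treatment of the imaginary cone.

Arguments taken over from earlier work are credited where they occur. No result of [M] is assumed.

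## 1 Some standard results

### 1.1 Convex cones

Let $Y$ be a finite dimensional convex cone with zero. A *face* of $Y$ is a nonempty convex subcone $R$ such that $a,b\in Y$ and $a+b\in R$ imply $a,b\in R$. The faces form a lattice $Fa(Y)$. We use the following facts, see Sections 6 and 18 of [Ro].

- **(F1)** The sets $\operatorname{ri}(R)$, $R\in Fa(Y)$, are nonempty and convex, and they partition $Y$. Moreover $\operatorname{ri}(R)+R\subseteq\operatorname{ri}(R)$.
- **(F2)** A face which meets the relative interior of a convex set $M\subseteq Y$ contains $M$.
- **(F3)** Every face satisfies $R=Y\cap(R-R)$. Hence nested faces of equal dimension coincide.

### 1.2 Linear Coxeter groups

Let $l$ be the length function of $\mathcal W$. Two facts on Coxeter groups are needed, see Section 2.3 of [AB].

- **(W1)** For every $w\in\mathcal W$ the set $\{i\mid l(\sigma_iw)<l(w)\}$ is spherical.
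- **(W2)** All reduced words for $w$ involve the same set of indices $\operatorname{red}(w)$, and $w\in\mathcal W_J$ if and only if $\operatorname{red}(w)\subseteq J$. If $\tau$ is the shortest element of $\mathcal W_Jw\mathcal W_L$, then $\operatorname{red}(\tau)\subseteq\operatorname{red}(w)$.

We treat the actions on $\mathbf h^*$ and $\mathbf h$ together. Until the end of Section 2, the space $V$, the linear forms $f_i$, and the vectors $\beta_i$ are given by either of the two lines
$$\begin{aligned}
V&=\mathbf h^*, & f_i(\lambda)&=\lambda(h_i), & \beta_i&=\alpha_i,\\
V&=\mathbf h, & f_i(h)&=-\alpha_i(h), & \beta_i&=-h_i .
\end{aligned}$$
In both cases $\sigma_iv=v-f_i(v)\beta_i$ and $f_i(\beta_i)=2$. Put $\overline C:=\{v\mid f_i(v)\ge0\text{ for all }i\}$ and $X:=\mathcal W\overline C$. Further put
$$I(v):=\{i\mid f_i(v)=0\},\qquad F_J:=\{v\in\overline C\mid I(v)=J\},\qquad \overline F_J:=\{v\in\overline C\mid I(v)\supseteq J\}.$$
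The set $J$ is *facial* if $F_J\neq\emptyset$.

Positivity of roots, Theorem 1.10 of [HN], states that $l(w\sigma_i)>l(w)$ implies $wh_i\in\sum_j\mathbb R_0^+h_j$ and $w\alpha_i\in\sum_j\mathbb R_0^+\alpha_j$. Applied to $w^{-1}$ or $w^{-1}\sigma_i$, it gives in both cases
$$f_i\ge0\text{ on }w\overline C\ \text{ if }\ l(\sigma_iw)>l(w),\qquad f_i\le0\text{ on }w\overline C\ \text{ if }\ l(\sigma_iw)<l(w).\tag{P}$$

The next lemma is classical and goes back to J. Tits. We include the proof because for $V=\mathbf h$ the chamber may have empty interior.

**Lemma 1.1.** *Let $v\in X$, $c\in\overline C$, $w\in\mathcal W$, and $J\subseteq I$.*

(a) *There is $u\in\mathcal W_J$ with $f_j(uv)\ge0$ for all $j\in J$.*

(b) *The set $\{i\mid f_i(v)<0\}$ is spherical.*

(c) *If $wc\in\overline C$, then $w\in\mathcal W_{I(c)}$ and $wc=c$.*

(d) *$c-wc\in\sum_i\mathbb R_0^+\beta_i$.*

(e) *$X$ is convex.*

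**Proof:** Let $v\in g\overline C$. For (a), choose $u\in\mathcal W_J$ with $l(ug)$ minimal and apply (P). Part (b) follows from (P) and (W1) for $g$.

To (c), (d): Use induction on $l(w)$, writing $w=\sigma_iw'$ with $l(w')<l(w)$. By (P), $w'c-wc=f_i(w'c)\beta_i$ with $f_i(w'c)\ge0$, which gives (d). If $wc\in\overline C$, then (P) forces $f_i(wc)=0$, so $w'c=wc\in\overline C$. By induction $w'\in\mathcal W_{I(c)}$, hence $wc=c$ and $i\in I(c)$.

To (e): We show $[c,y]\subseteq X$ for $y\in w\overline C$ by induction on $l(w)$. If $y\notin\overline C$, let $z$ be the last point of the segment in $\overline C$. Then $f_i(z)=0>f_i(y)$ for some $i$, and $l(\sigma_iw)<l(w)$ by (P). By induction $\sigma_i[z,y]=[z,\sigma_iy]\subseteq X$. $\square$

For spherical $J$ we use the projector $\operatorname{mid}_J:=|\mathcal W_J|^{-1}\sum_{u\in\mathcal W_J}u$ of D. Krammer [Kr]. Its image is the fixed space of $\mathcal W_J$, which is the common kernel of the $f_j$, $j\in J$.

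## 2 Invariant convex subcones of the Tits cone

In this section $Y\subseteq X$ is a $\mathcal W$-invariant convex cone with zero, and $\Upsilon:=\{R\in Fa(Y)\mid\operatorname{ri}(R)\cap\overline C\ne\emptyset\}$. For $R\in\Upsilon$ put
$$\upsilon_*(R):=\{i\mid f_i|_R=0\},\qquad\upsilon^*(R):=\{i\mid\beta_i\in R-R\},\qquad\upsilon(R):=\upsilon_*(R)\cup\upsilon^*(R).$$
Write $Z_{\mathcal W}(R)$ and $N_{\mathcal W}(R)$ for the pointwise and setwise stabilizers.

For $i\in\upsilon_*(R)$ and $j\in\upsilon^*(R)$ we have $f_i(\beta_j)=0$. So the two sets are disjoint, and the groups $\mathcal W_{\upsilon_*(R)}$ and $\mathcal W_{\upsilon^*(R)}$ commute. The first fixes $R$ pointwise. The second preserves every subspace containing $R-R$, so by (F3) it stabilizes every face containing $R$.

### 2.1 A face and its base points

The following lemma is the part of Lemmas 4.1 and 4.2 of [M] that we need.

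**Lemma 2.1.** *Let $R\in\Upsilon$. If $i\notin\upsilon(R)$, then $f_i>0$ on $\operatorname{ri}(R)$. Hence $f_i\ge0$ on $R$ for all $i\notin\upsilon^*(R)$.*

**Proof:** Suppose $f_i$ vanishes at a point of $\operatorname{ri}(R)$. Then $\sigma_i$ fixes that point, so $\sigma_iR=R$ by (F1). Thus $f_i(v)\beta_i=v-\sigma_iv\in R-R$ for all $v\in R$, which gives $i\in\upsilon(R)$. For $i\notin\upsilon(R)$, the form $f_i$ therefore has constant sign on the convex set $\operatorname{ri}(R)$. This set meets $\overline C$ and is dense in $R$. $\square$

Call the elements of $\operatorname{ri}(R)\cap F_{\upsilon_*(R)}$ the *base points* of $R$. We find one by a general position argument familiar from finite reflection groups. The next theorem contains Theorem 4.3, Corollary 4.4, and the substance of Theorem 4.8 of [M].

**Theorem 2.2.** *Let $R\in\Upsilon$.*

(a) *$R=\mathcal W_{\upsilon^*(R)}(R\cap\overline C)$ and $R\cap\overline C=R\cap\overline F_{\upsilon_*(R)}$.*

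(b) *$R$ has base points, and they form the interior of $R\cap\overline C$ in $R-R$. In particular, $\upsilon_*(R)$ is facial and $R\cap\overline C$ spans $R-R$. Moreover $Z_{\mathcal W}(R)=\mathcal W_{\upsilon_*(R)}$.*

(c) *For $S\in\Upsilon$ and $w\in\mathcal W$, we have $wS\subseteq R$ if and only if $S\subseteq R$ and $w\in\mathcal W_{\upsilon^*(R)}\mathcal W_{\upsilon_*(S)}$. In particular, $N_{\mathcal W}(R)=\mathcal W_{\upsilon(R)}$.*

**Proof:** To (a): Let $v\in R$. By Lemma 1.1 (a), some $u\in\mathcal W_{\upsilon^*(R)}$ satisfies $f_i(uv)\ge0$ for all $i\in\upsilon^*(R)$. Since $uv\in R$, Lemma 2.1 gives the inequality for all other $i$. So $uv\in R\cap\overline C$. The second equation holds by definition of $\upsilon_*(R)$.

To (b): Each $w\notin Z_{\mathcal W}(R)$ fixes only a proper subspace of $R-R$. Countably many proper subspaces cannot cover the nonempty open subset $\operatorname{ri}(R)$. So some $p\in\operatorname{ri}(R)$ has isotropy group exactly $Z_{\mathcal W}(R)$. This property is preserved by $N_{\mathcal W}(R)$, so by (a) we may take $p\in\overline C$.

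Now $\sigma_i$ fixes $p$ if and only if it fixes $R$ pointwise, that is, $I(p)=\upsilon_*(R)$. Thus $p$ is a base point, and $Z_{\mathcal W}(R)=\mathcal W_{\upsilon_*(R)}$ by Lemma 1.1 (c). The interior of $R\cap\overline C$ in $R-R$ consists of the points of $\operatorname{ri}(R)$ at which all $f_i$, $i\notin\upsilon_*(R)$, are positive. These are the base points.

To (c): Let $wS\subseteq R$, and let $p$ be a base point of $S$. By (a), $wp=uc$ with $u\in\mathcal W_{\upsilon^*(R)}$ and $c\in R\cap\overline C$. Lemma 1.1 (c) gives $u^{-1}w\in\mathcal W_{\upsilon_*(S)}$ and $p=c\in R$. Hence $S\subseteq R$ by (F2). The converse is clear, and $S=R$ gives the setwise stabilizer. $\square$

The next theorem contains Theorem 4.5 of [M]. Part (a) adapts to a face the usual proof that interior points of the Tits cone have finite isotropy groups.

**Theorem 2.3.** *Let $R\in\Upsilon$.*

(a) *If $x\in\operatorname{ri}(R)$, then $I(x)=\upsilon_*(R)\cup J$ with $J\subseteq\upsilon^*(R)$ spherical.*

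(b) *If $J\subseteq\upsilon^*(R)$ is spherical, then $\operatorname{ri}(R)\cap F_{\upsilon_*(R)\cup J}=\operatorname{mid}_J(\operatorname{ri}(R\cap\overline C))\neq\emptyset$.*

*Thus the sets in* (b) *partition $\operatorname{ri}(R)\cap\overline C$, and $\operatorname{ri}(R)=\mathcal W_{\upsilon^*(R)}(\operatorname{ri}(R)\cap\overline C)$.*

**Proof:** Let $p$ be any base point, that is, any element of $\operatorname{ri}(R\cap\overline C)$.

To (a): By Lemma 2.1, $J:=I(x)\setminus\upsilon_*(R)$ lies in $\upsilon^*(R)$. For small $\varepsilon>0$ we have $x-\varepsilon p\in R\subseteq X$, and $f_j(x-\varepsilon p)<0$ for all $j\in J$. By Lemma 1.1 (b), $J$ is spherical.

To (b): The point $m:=\operatorname{mid}_J(p)$ lies in $\operatorname{ri}(R)$ by convexity, and $f_i(m)=0$ for $i\in\upsilon_*(R)\cup J$. For any other $i$ we have $f_i(p)>0$, and $f_i(up)\ge0$ for all $u\in\mathcal W_J$ by (W2) and (P). Hence $m\in F_{\upsilon_*(R)\cup J}$.

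Conversely, let $x\in\operatorname{ri}(R)\cap F_{\upsilon_*(R)\cup J}$ and put $q:=x+\varepsilon(p-m)$. Then $f_j(q)=\varepsilon f_j(p)>0$ for $j\in J$. So $q$ is a base point for small $\varepsilon>0$, and $\operatorname{mid}_J(q)=x$.

The last equation of the theorem follows from Theorem 2.2 (a). $\square$

### 2.2 The cross section and the lattice operations

The results of this subsection are formal consequences of Theorem 2.2. They correspond to Theorems 4.8, 4.11, 4.12, and 4.18 of [M].

**Corollary 2.4.** (a) *Every chain in $Fa(Y)$ is a $\mathcal W$-translate of exactly one chain in $\Upsilon$. In particular, $\Upsilon$ meets each orbit of faces once.*

(b) *For $R_1,R_2\in\Upsilon$ and $w_1,w_2\in\mathcal W$, we have $w_1R_1\subseteq w_2R_2$ if and only if $R_1\subseteq R_2$ and $w_1\mathcal W_{\upsilon(R_1)}\cap w_2\mathcal W_{\upsilon(R_2)}\ne\emptyset$.*

**Proof:** To (a): Let $R_1\subseteq\dots\subseteq R_m$ be faces. Since $Y\subseteq X$, we may assume $R_m\in\Upsilon$. Suppose $R_{k+1},\dots,R_m\in\Upsilon$. By Theorem 2.2 (a), some element of $\mathcal W_{\upsilon^*(R_{k+1})}$ moves a point of $\operatorname{ri}(R_k)$ into $\overline C$, and it stabilizes $R_{k+1},\dots,R_m$. Existence follows by descending induction. If $wS=R$ with $R,S\in\Upsilon$, then $S\subseteq R\subseteq S$ by Theorem 2.2 (c), which gives uniqueness.

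To (b): Necessity is Theorem 2.2 (c) for $w_2^{-1}w_1$. For sufficiency, apply an element of both cosets to $R_1\subseteq R_2$. $\square$

The double coset argument in the next proof is that of [M].

**Corollary 2.5.** *Let $R_1,R_2\in\Upsilon$, and let $\tau$ be the shortest element of $\mathcal W_{\upsilon(R_1)}\tau\mathcal W_{\upsilon(R_2)}$.*

(a) *$R_1\cap\tau R_2$ is the largest $S\in\Upsilon$ with $S\subseteq R_1\cap R_2$ and $\operatorname{red}(\tau)\subseteq\upsilon_*(S)$.*

(b) *$R_1\vee\tau R_2$ is the smallest $S\in\Upsilon$ with $S\supseteq R_1\cup R_2$ and $\operatorname{red}(\tau)\subseteq\upsilon^*(S)$.*

(c) *$\Upsilon$ is a complete sublattice of $Fa(Y)$.*

**Proof:** To (a): Write $R_1\cap\tau R_2=wR$ with $R\in\Upsilon$. Apply Theorem 2.2 (c) to $wR\subseteq R_1$ and $\tau^{-1}wR\subseteq R_2$. This gives $R\subseteq R_1\cap R_2$ and
$$\tau=w(\tau^{-1}w)^{-1}\in\mathcal W_{\upsilon^*(R_1)}\mathcal W_{\upsilon_*(R)}\mathcal W_{\upsilon^*(R_2)}.$$
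So $\operatorname{red}(\tau)\subseteq\upsilon_*(R)$ by (W2), and $R$ is one of the faces $S$ in question. Each of these satisfies $S=\tau S\subseteq wR$. Taking $S=R$ gives $R=wR$ by (F3).

To (b): Write $R_1\vee\tau R_2=wR$ with $R\in\Upsilon$. In the same way $R_1\cup R_2\subseteq R$ and $\tau\in\mathcal W_{\upsilon_*(R_1)}\mathcal W_{\upsilon^*(R)}\mathcal W_{\upsilon_*(R_2)}$, so $R$ is one of the faces $S$ in question. Each of these satisfies $S=\tau S\supseteq wR$, and again $R=wR$.

To (c): The case $\tau=1$ gives meets and joins of pairs. By (F3), arbitrary meets and joins reduce to finite ones. The largest and smallest faces of $Y$ are $\mathcal W$-stable, so they lie in $\Upsilon$ by Corollary 2.4 (a). $\square$

### 2.3 Intervals

For $J\subseteq I$ put $\overline C(J):=\{v\mid f_j(v)\ge0\text{ for all }j\in J\}$ and $X(J):=\mathcal W_J\overline C(J)$. Base points also give a short proof of Theorem 4.27 of [M]. Its part (b) is general convex geometry.

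**Theorem 2.6.** *Let $R_1\subseteq R_2$ be in $\Upsilon$, and put $J:=\upsilon_*(R_1)\cap\upsilon^*(R_2)$.*

(a) *$R_2-R_1$ is a $\mathcal W_J$-invariant convex subcone of $X(J)$, and*
$$(R_2-R_1)\cap\overline C(J)=(R_2\cap\overline C)+(R_1-R_1)=(R_2\cap\overline C)-(R_1\cap\overline C).$$

(b) *$R\mapsto R-R_1$ is a $\mathcal W_J$-equivariant, dimension preserving order isomorphism from the interval $[R_1,R_2]$ of $Fa(Y)$ onto $Fa(R_2-R_1)$.*

**Proof:** The group $\mathcal W_J$ stabilizes $R_2$ and fixes $R_1$ pointwise, and the $f_j$, $j\in J$, vanish on $R_1$. This gives invariance and equivariance. With Lemma 1.1 (a) it also gives $R_2-R_1\subseteq X(J)$.

To (a): Each of the three sets contains the next. Let $v$ lie in the first, and let $p$ be a base point of $R_1$. For large $t$ we have $v+tp\in R_2$, because $p\in\operatorname{ri}(R_1)$. The inequality $f_i(v+tp)\ge0$ then holds

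- for $i\notin\upsilon_*(R_1)$, since $f_i(p)>0$ and $t$ is large;
- for $i\notin\upsilon^*(R_2)$, by Lemma 2.1;
- for $i\in J$, by assumption.

These cases cover $I$, so $v=(v+tp)-tp$ lies in the third set.

To (b): Let $R\in[R_1,R_2]$. Suppose $(a-b)+(a'-b')=c-d$ with $a,a'\in R_2$, $c\in R$, and $b,b',d\in R_1$. Then $a+a'+d\in R$, so $a,a'\in R$. Thus $R-R_1$ is a face of $R_2-R_1$. It spans $R-R$, so its intersection with $R_2$ is $R$ by (F3). Conversely, a face $G$ of $R_2-R_1$ contains the subspace $R_1-R_1$. Hence $G\cap R_2\in[R_1,R_2]$ and $G=(G\cap R_2)-R_1$. $\square$

## 3 The Tits cone and the imaginary cone

In this section we determine $\Upsilon$, $\upsilon_*$, and $\upsilon^*$ for these two cones. Section 2 then supplies all their faces, stabilizers, and inclusions. From now on $\overline C$, $X$, $F_J$, and "facial" refer to $\mathbf h^*$.

Components of a set $J\subseteq I$ are taken in the graph whose edges are the pairs $i\neq j$ with $a_{ij}\ne0$. Let $J^\infty$ be the union of the nonspherical components of $J$, and call $J$ *special* if $J=J^\infty$. Put $J^\perp:=\{i\mid a_{ij}=0\text{ for all }j\in J\}$. Since $0\in F_I$ and $F_J+F_L\subseteq F_{J\cap L}$, there is a smallest facial set $J^{fc}$ containing $J$.

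### 3.1 The faces of the Tits cone

Here $V=\mathbf h^*$ and $Y=X$. The next two statements are the principal results of Section 3.4 of [M].

**Theorem 3.1.** *The map $\Theta\mapsto R(\Theta):=\mathcal W_{\Theta^\perp}\overline F_\Theta$ is an order anti-isomorphism from the special facial sets onto $\Upsilon$. The linear hull of $R(\Theta)$ is $V_\Theta:=\{\lambda\mid\lambda(h_i)=0\text{ for all }i\in\Theta\}$, and*
$$\upsilon_*(R(\Theta))=\Theta,\qquad\upsilon^*(R(\Theta))=\Theta^\perp,\qquad
\operatorname{ri}(R(\Theta))=\mathcal W_{\Theta^\perp}\bigcup_{J\subseteq\Theta^\perp\text{ spherical}}F_{\Theta\cup J}.$$
*A set $L\subseteq I$ is facial if and only if $L^\infty$ is facial.*

**Proof:** Let $R\in\Upsilon$ have base point $p$, and put $\Theta:=\upsilon_*(R)$. Since $p$ is an interior point of $\overline F_\Theta$ in $V_\Theta$, (F2) gives $\overline F_\Theta\subseteq R\subseteq V_\Theta$. Hence $R-R=V_\Theta$ and $\upsilon^*(R)=\Theta^\perp$. By Theorem 2.2 (a), $R=\mathcal W_{\Theta^\perp}\overline F_\Theta$.

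Suppose $\Theta$ has a spherical component $L$. The vector $\gamma:=\rho-\operatorname{mid}_L(\rho)$ is a linear combination of the $\alpha_i$, $i\in L$. So $\gamma(h_i)=0$ for $i\in\Theta\setminus L$, while $\gamma(h_i)=\rho(h_i)>0$ for $i\in L$. Thus $p+\varepsilon\gamma\in\overline C\setminus R$ for small $\varepsilon>0$. But the average of its $\mathcal W_L$-orbit is $p\in R$, which is impossible for a face. So $\Theta$ is special.

Now let $L$ be any facial set and $x\in F_L$. The face with $x$ in its relative interior belongs to $\Upsilon$, so it is $R(\Theta)$ for some special $\Theta$. By Theorem 2.3 (a), $L=\Theta\cup J$ with $J\subseteq\Theta^\perp$ spherical, whence $\Theta=L^\infty$. Therefore $L^\infty$ is facial, $R(L^\infty)\in\Upsilon$, and $F_L\subseteq\operatorname{ri}(R(L^\infty))$. In particular, every special facial set occurs.

Theorem 2.3 now gives the formula for the relative interior, and shows that $L$ is facial whenever $L^\infty$ is. Finally, by (F3), $R(\Theta')\subseteq R(\Theta)$ means that the $h_i$, $i\in\Theta$, vanish on $R(\Theta')$. This says $\Theta\subseteq\Theta'$. $\square$

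Write $\Theta_1\cap\tau\Theta_2:=\{i\in\Theta_1\mid\sigma_i=\tau\sigma_j\tau^{-1}\text{ for some }j\in\Theta_2\}$.

**Corollary 3.2.** *Let $\Theta_1,\Theta_2$ be special facial, and let $\tau$ be the shortest element of $\mathcal W_{\Theta_1\cup\Theta_1^\perp}\tau\mathcal W_{\Theta_2\cup\Theta_2^\perp}$. Then $L:=\Theta_1\cup\Theta_2\cup\operatorname{red}(\tau)$ is special, and*
$$R(\Theta_1)\cap\tau R(\Theta_2)=R(L^{fc}),\qquad R(\Theta_1)\vee\tau R(\Theta_2)=R((\Theta_1\cap\tau\Theta_2)^\infty).$$

**Proof:** A spherical component of $L$ would miss $\Theta_1$ and $\Theta_2$, so it would lie in $\operatorname{red}(\tau)\cap\Theta_1^\perp$. One of its letters could then be commuted to the front of a reduced word for $\tau$, contrary to minimality. So $L$ is special. Hence $L$ lies in the facial set $(L^{fc})^\infty$, and $L^{fc}$ is special too. Corollary 2.5 (a) gives the meet.

By Corollary 2.5 (b), the join is $R(\Theta)$ with $\Theta\subseteq\Theta_1\cap\Theta_2$ and $\operatorname{red}(\tau)\subseteq\Theta^\perp$. So $\Theta\subseteq M:=\Theta_1\cap\tau\Theta_2$. Let $p_k$ be a base point of $R(\Theta_k)$. By (F2) the join is the smallest face containing $x:=p_1+\tau p_2$, so $x\in\operatorname{ri}(R(\Theta))$. Since $\mathcal W_M$ fixes $x$, Theorem 2.3 (a) shows that $M\setminus\Theta$ is a spherical subset of $\Theta^\perp$. Hence $M^\infty=\Theta$. $\square$

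### 3.2 The faces of the imaginary cone

We now take $V=\mathbf h$, whose chamber is $D:=\{h\mid\alpha_i(h)\le0\text{ for all }i\}$. Put
$$P_\Theta:=\sum_{i\in\Theta}\mathbb R_0^+h_i,\qquad P:=P_I,\qquad K:=P\cap D.$$
The imaginary cone is $Z:=\mathcal WK$. Lemma 1.1 (d) reads
$$wk-k\in P\qquad\text{for all }k\in D,\ w\in\mathcal W.\tag{1}$$
As in Proposition 3.2 of [D], it follows that $Z=\mathcal WD\cap\bigcap_{w}wP$. So $Z$ is convex by Lemma 1.1 (e), we have $Z\cap D=K$, and Section 2 applies to $Y=Z$.

The faces of the polyhedral cone $P$ are cut out by the elements of its dual cone $\overline C$, and $\lambda\in F_\Theta$ cuts out $P_\Theta$. For facial $\Theta$, therefore, $h_i\in P_\Theta-P_\Theta$ only if $i\in\Theta$. Moreover $K$ is the disjoint union of the sets
$$K(\Theta):=\operatorname{ri}(P_\Theta)\cap D=\Big(\sum_{i\in\Theta}\mathbb R^+h_i\Big)\cap D,\qquad\Theta\text{ facial}.$$

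Only here do we need the classification of generalized Cartan matrices, see Theorem 3 and Proposition 22 of [V], and Theorem 4.3 of [K]. Let $L\subseteq I$ be connected, and let $B$ be the transpose of $(a_{ij})_{i,j\in L}$. With inequalities read componentwise, exactly one of the following holds.

- **(Fin)** $L$ is spherical, and $Br\ge0$ implies $r\ge0$.
- **(Aff)** $L$ is not spherical, $Br=0$ for some $r>0$, and $Br\ge0$ implies $Br=0$.
- **(Ind)** $L$ is not spherical, $Br<0$ for some $r>0$, and $Br\ge0$, $r\ge0$ imply $r=0$.

Note that $(Br)_j=\alpha_j(\sum_{i\in L}r_ih_i)$, and that $\alpha_j\le0$ on $P_\Theta$ for $j\notin\Theta$. Hence $K(\Theta)\neq\emptyset$ if and only if $\Theta$ is special. Let $\Theta^{aff}$ and $\Theta^{ind}$ be the unions of the components of $\Theta$ of the second and third kind.

The following criterion holds for every cone $Y$ of Section 2.

**Lemma 3.3.** *Let $G$ be a face of $Y$. Suppose that $wc\in G$ implies $c\in G$, for all $w\in\mathcal W$ and all $c$ in the chamber. Then $G\in\Upsilon$.*

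**Proof:** Write $G=wS$ with $S\in\Upsilon$. Then $G$ contains a base point of $S$, so $S=G$ by (F2) and (F3). $\square$

The next theorem contains the principal results of Section 3.5 of [M]. The sphericity of $J$ in its proof is a known observation on imaginary roots, compare Exercise 5.9 of [K].

**Theorem 3.4.** *The map $\Theta\mapsto F(\Theta):=Z\cap P_\Theta$ is an order isomorphism from the special facial sets onto the cross section $\Upsilon$ of $Z$. The linear hull of $F(\Theta)$ is*
$$U:=\{h\in P_\Theta-P_\Theta\mid\alpha_j(h)=0\text{ for all }j\in\Theta^{aff}\}.$$
*We have $\upsilon_*(F(\Theta))=\Theta^{aff}\cup\Theta^\perp$ and $\upsilon^*(F(\Theta))=\Theta^{ind}$. Moreover $F(\Theta)=\mathcal W_\Theta(K\cap P_\Theta)$ and $\operatorname{ri}(F(\Theta))=\mathcal W_\Theta K(\Theta)$.*

**Proof:** Since $Z\subseteq P$, the set $F:=F(\Theta)$ is an exposed face of $Z$. If $k\in K$ and $wk\in P_\Theta$, then $k\in P_\Theta$ by (1). So $F\in\Upsilon$ by Lemma 3.3. By (Aff), $F\cap D\subseteq U$, and hence $F\subseteq U$ by Theorem 2.2 (b).

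We show that $F$ contains a neighbourhood in $U$ of every $x\in K(\Theta)$. Write $x=\sum_{i\in\Theta}r_ih_i$ with all $r_i>0$, and put $J:=\{j\in\Theta^{ind}\mid\alpha_j(x)=0\}$. For a component $L$ of $J$ we have
$$\sum_{i\in L}r_ia_{ij}=-\sum_{i\in\Theta\setminus L}r_ia_{ij}\ge0\qquad\text{for all }j\in L.$$
So $L$ is not of type (Ind). It is then a proper part of a component of $\Theta^{ind}$, so one of these inequalities is strict, which excludes (Aff). Thus $\mathcal W_J$ is finite.

The group $\mathcal W_J$ fixes $x$, and it preserves $U$ because $h_j\in U$ for $j\in\Theta^{ind}$. So if $y\in U$ is close to $x$, every $y'\in\mathcal W_Jy$ lies in $U\cap P_\Theta$ and satisfies $\alpha_i(y')<0$ for $i\in\Theta^{ind}\setminus J$. Hence $\alpha_i(y')\le0$ for all $i\notin J$. Choose $y'$ in this orbit with $\rho(y')$ minimal. For $j\in J$, the inequality $\rho(\sigma_jy')\ge\rho(y')$ gives $\alpha_j(y')\le0$. So $y'\in K$, and $y\in Z\cap P_\Theta=F$.

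Therefore $F-F=U$ and $K(\Theta)\subseteq\operatorname{ri}(F)$. If $F(\Theta)\subseteq F(\Theta')$, then $P_{\Theta'}$ meets $\operatorname{ri}(P_\Theta)$, so $\Theta\subseteq\Theta'$ by (F2). The converse is clear. As the $K(\Theta)$ partition $Z\cap D$, the $F(\Theta)$ exhaust $\Upsilon$, and $\operatorname{ri}(F)\cap D=K(\Theta)$.

For $i\in\Theta^{ind}$ we have $h_i\in U$. For $i\in\Theta^{aff}\cup\Theta^\perp$ the form $\alpha_i$ vanishes on $U$. For every other $i$ we have $h_i\notin U$ and $\alpha_i(x)<0$. This determines $\upsilon_*(F)$ and $\upsilon^*(F)$. The last two formulas follow from Theorem 2.2 (a), since $\upsilon^*(F)\subseteq\Theta\subseteq\upsilon(F)$. $\square$

**Corollary 3.5.** *The map $wR(\Theta)\mapsto wF(\Theta)$ is a $\mathcal W$-equivariant anti-isomorphism from $Fa(X)$ onto $Fa(Z)$. All faces of $X$ and $Z$ are exposed.*

**Proof:** We have $\upsilon(R(\Theta))=\Theta\cup\Theta^\perp=\upsilon(F(\Theta))$, so the first statement follows from Corollary 2.4. The faces $F(\Theta)$ are exposed by construction.

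Let $h\in K(\Theta)$. By (1), $(wc)(h)=c(w^{-1}h)\ge c(h)\ge0$ for all $c\in\overline C$ and $w\in\mathcal W$. So $h$ cuts out an exposed face $G$ of $X$, which lies in $\Upsilon$ by Lemma 3.3. Since $G\cap\overline C=\overline F_\Theta$, Theorem 2.2 (b) and (F3) give $G=X\cap V_\Theta=R(\Theta)$. $\square$

In particular, Corollary 3.2 gives the lattice operations of $Fa(Z)$, with meet and join exchanged.
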